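\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{``Simple Aging'' from Independent Excitations:\\
All Scaling Functions and the Minimal Cluster Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which forms of full (``simple'') aging independent excitations can produce. For photo-excited two-level systems with arbitrary rates, saturation and normalization, we find all scaling functions. The known laws for $YH_{3-\delta}$ and for electron glasses are two extreme members of this family. For independent clusters with $N$ states we derive a sharp sum rule which bounds the total aging by $N-1$. We then show that any bounded, continuous, decreasing scaling function can be reproduced to fixed accuracy for waiting times $T_1\le t_w\le T_2$ by independent clusters with of order $\log(T_2/T_1)$ states, and that this order is optimal.
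\end{abstract}

\maketitle

Ultraviolet light raises the conductivity of the yttrium hydride $YH_{3-\delta}$, and the excess decays very slowly in the dark. Lee et al.~\cite{Lee05} found that the decay curves collapse when the time $t$ spent in the dark is divided by the illumination time $t_w$, and the signal by the total photo-induced conductivity. Such $t/t_w$ scaling, called ``full'' or ``simple'' aging, also occurs in electron glasses~\cite{Vaknin00}, and is characteristic of trap models of a rugged energy landscape~\cite{Bouchaud}.

M\"uller~\cite{Muller05} showed that the hydride data require no such landscape. Let independent excitations be created at a constant rate, and let a fraction $f(\tau)=C\log(\tau/t_0)$ of them relax within a time $\tau$. The relative decrease of the conductivity is then $C\Phi(t/t_w)$, where
\begin{equation}
\label{phi}
\Phi(x)=(1+x)\log(1+x)-x\log x .
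\end{equation}
He stated without proof that no other kernel $f$ leads to scaling, and inferred that a different scaling function rules out independent excitations. Grenet et al.~\cite{Grenet07} and Amir, Oreg and Imry~\cite{Amir} later explained a second law, $\log(1+t_w/t)$, by independent modes. Other scaling forms have been derived from self-similar spectra~\cite{Lapolla21}, and Kurchan~\cite{Kurchan02} gave general constraints on the scaling of autocorrelations. To our knowledge, however, it is not known which scaling functions independent excitations allow, or how complex the independent units must be to produce a given one.

Here we answer both questions. Equation~(\ref{class}) gives all scaling functions of photo-excited two-level systems. For larger units we prove the sum rule (\ref{sumrule}), and show in Eq.~(\ref{size}) that a logarithmic number of states per unit is both necessary and sufficient.

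We begin with two-level systems, each of which increases the conductivity when it is excited. In the dark it relaxes at a rate $\lambda>0$. Under illumination it approaches a steady state at a rate $\kappa$. Since light only adds transitions, $\lambda\le\kappa\le\infty$. The excess conductivity is
\begin{equation}
\label{model}
\sigma(t;t_w)=\int e^{-\lambda t}\left(1-e^{-\kappa t_w}\right)dm(\lambda,\kappa),
\end{equation}
with an arbitrary positive measure $m$. The models of Refs.~\cite{Muller05,Amir} correspond to $\kappa=\lambda$, where saturation is negligible. We only require the decay rate $S=\int\lambda e^{-\lambda t}(1-e^{-\kappa t_w})\,dm$ to be finite for $t,t_w>0$. Differences of $\sigma$ are then defined by $\partial_t\sigma=-S$, even if there is no longest relaxation time.

We say that the system ages fully if, for some normalization $A(t_w)>0$ and all $x>0$,
\begin{equation}
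\label{def}
\lim_{t_w\to\infty}\frac{\sigma(xt_w;t_w)-\sigma(t_w;t_w)}{A(t_w)}=F(x)-F(1),
\end{equation}
where $F$ is not constant and $F(x)/x\to0$ as $x\to\infty$. The last condition excludes a linear drift due to excitations much slower than $t_w$. Exact scaling is a special case. We assume no power law for $m$ or $A$.

{\em A function $F$ can arise in this way if and only if
\begin{equation}
\label{class}
-F'(x)=\int d\nu(r)\int_0^r (x+u)^{\beta-2}\,du
\end{equation}
for some $\beta<2$ and some finite, nonzero positive measure $\nu$ on $[1,\infty]$ for which the integral converges. Both $\beta$ and $\nu$ are determined by $F$, and necessarily $A(st_w)/A(t_w)\to s^\beta$ for all $s>0$.} As we will see, $\nu$ is the distribution of $r=\kappa/\lambda$ among the slow excitations.

The proof uses rescaling arguments familiar from the theory of regular variation~\cite{BGT}. Let $M_T$ be the image of the measure $\lambda T(1-e^{-\kappa T})\,dm/A(T)$ under $(\lambda,\kappa)\mapsto(\lambda T,\kappa T)$, regarded as a measure on $\{0\le\lambda<\infty,\ \lambda\le\kappa\le\infty\}$. Then
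\begin{equation}
\label{rescaled}
\frac{T\,S(xT;sT)}{A(T)}=\int e^{-\lambda x}\chi_s(\kappa)\,dM_T ,
\end{equation}
where $\chi_s(\kappa)=(1-e^{-s\kappa})/(1-e^{-\kappa})$. This function is continuous on $[0,\infty]$, lies between $1$ and $s$, and has $\chi_s(\infty)=1$.

Let $F_T(x)$ be the ratio in (\ref{def}) at $t_w=T$. For $s=1$, Eq.~(\ref{rescaled}) equals $-F_T'(x)$. By convexity this is at most $(2/x)[F_T(x/2)-F_T(x)]$, which stays bounded as $T\to\infty$. Every sequence $T\to\infty$ therefore has a subsequence along which $M_T$ converges vaguely to some $M$. The integrals (\ref{rescaled}) converge as well, because the set $\lambda\le\Lambda$ is compact and the rest contributes at most $\max(1,s)\,e^{-\Lambda x/2}|F_T'(x/2)|$. Integrating over $x$ at $s=1$, we find that $F$ is smooth and
\[
G(x)\equiv-F'(x)=\int e^{-\lambda x}\,d\rho(\lambda),
\]
where $\rho$ is the $\lambda$-marginal of $M$. Thus $\rho$ is fixed by $F$, and $-F_T'\to G$ without passing to subsequences. By our conditions on $F$, $\rho$ is nonzero and has no atom at $\lambda=0$.

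The left side of (\ref{rescaled}) is $-F_{sT}'(x/s)$ times $A(sT)/[sA(T)]$. Along the subsequence the latter factor must thus tend to a limit $a(s)>0$, and
\begin{equation}
\label{limit}
a(s)\,G(x/s)=\int e^{-\lambda x}\chi_s(\kappa)\,dM .
\end{equation}
Inverting the Laplace transform in $x$ gives $a(s)\rho(sI)=\int_{\lambda\in I}\chi_s\,dM$ for every interval $I$. Hence $\rho(sI)>0$ whenever $\rho(I)>0$, so that all intervals $I_\Lambda=[\Lambda,2\Lambda]$ have positive mass. Since $\kappa\ge\lambda$, $\chi_s$ tends to $1$ uniformly for $\lambda\in I_\Lambda$ as $\Lambda\to\infty$. Therefore
\[
a(s)=\lim_{\Lambda\to\infty}\rho(I_\Lambda)/\rho(I_{s\Lambda}).
\]
This shows that $a$ depends only on $F$, and that $a(ss')=a(s)a(s')$. By (\ref{limit}) it is continuous. So $a(s)=s^{\beta-1}$ for some $\beta$, which proves the claim about $A$.

With $dM_*=dM/(1-e^{-\kappa})$, Eq.~(\ref{limit}) now reads
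\[
s^{\beta-1}G(x/s)=\int e^{-\lambda x}(1-e^{-\kappa s})\,dM_* .
\]
This identity determines $M_*$. Indeed, its limit $s\to0$ is the Laplace transform of the part at $\kappa=\infty$, and its $s$-derivative is the double Laplace transform of $\kappa\,dM_*$ at finite $\kappa$. The left side is homogeneous of degree $\beta-1$ in $(x,s)$, so $M_*(bE)=b^{1-\beta}M_*(E)$ for all $b>0$ and Borel sets $E$. For any fixed set of ratios $r=\kappa/\lambda$, the measure $\lambda^{\beta-1}dM_*$ is then locally finite and dilation invariant in $\lambda$, and hence a multiple of $d\lambda/\lambda$. Thus $dM_*\propto\lambda^{-\beta}d\lambda\,d\nu(r)$ with finite $\nu$. Convergence at small $\lambda$ requires $\beta<2$. We choose the prefactor to be $1/\Gamma(2-\beta)$, insert $1-e^{-r\lambda}=\lambda\int_0^re^{-\lambda u}du$ and integrate over $\lambda$. The result is (\ref{class}).

Conversely, $dm=\lambda^{-\beta-1}d\lambda\,d\nu(r)/\Gamma(2-\beta)$ yields (\ref{class}) exactly for every $t_w$, with $A=t_w^\beta$. As $F$ determines $a$ and $M_*$, different pairs $(\beta,\nu)$ give different $F$. This completes the proof.

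The two known laws now appear as sharp bounds. For $\beta=1$, where the amplitude is proportional to $t_w$, we have
\begin{equation}
\label{betaone}
F(0)-F(x)=\int r\,\Phi(x/r)\,d\nu(r)\le C\,\Phi(x),
\end{equation}
where $C=\int r\,d\nu$ is the logarithmic slope at late times. For $\beta=0$ and $F(\infty)=0$ we have
\begin{equation}
\label{betazero}
F(x)=\int\log(1+r/x)\,d\nu(r)\ge C'\log(1+1/x),
\end{equation}
where $C'=\int d\nu$ is the logarithmic slope at early times. In both cases equality holds only if $\nu$ is concentrated at $r=1$. The initial logarithm in (\ref{betazero}) extrapolates to zero at $\log x=\int\log r\,d\nu/C'\ge0$. A shift of this intercept to $t/t_w>1$, with the scaling nearly intact, has been reported for strongly excited indium oxide~\cite{Ovadyahu03}.

Even for $r=1$ the logarithmic kernel is not the only one that scales. For $0<\beta<1$ the above $m$ gives exactly $\sigma(xt_w;t_w)/\sigma(0;t_w)=(1+x)^\beta-x^\beta$. The uniqueness stated in Ref.~\cite{Muller05} thus depends on the two assumptions $A\propto t_w$ and $r=1$. Dropping either of them produces a continuum of scaling functions.

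Without saturation, power laws and the logarithm are the only kernels that scale exactly, even if $f$ is not a mixture of exponentials. To see this, let $f$ be increasing and differentiable, with $f(t+t_w)-f(t)=g(t_w)G(t/t_w)$. Splitting $f(2nt_w)-f(nt_w)$ into $n$ increments gives $g(nt_w)G(1)=g(t_w)\sum_{j=n}^{2n-1}G(j)$. So $g(nt_w)/g(t_w)$ is independent of $t_w$ for integer $n$, hence for rational $n$, and by continuity for all $n>0$. Thus $g\propto t_w^{\beta-1}$ for some $\beta$. The increments of $f$ are then homogeneous, and $f'(t)\propto t^{\beta-2}$.

The family (\ref{class}) is nevertheless restrictive. Splitting the inner integral at $u=1$ shows that $F'$ is a multiple of $x^{\beta-1}$ (of $\log x$ if $\beta=1$) plus a function analytic for $|x|<1$. In the trap model~\cite{Bouchaud}, the probability $\Pi(t/t_w)$ of remaining in the same trap obeys
\begin{equation}
\label{trap}
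-\Pi'(x)=\frac{\sin\pi\alpha}{\pi}\,\frac{x^{-\alpha}}{1+x},\qquad 0<\alpha<1 .
\end{equation}
Its expansion contains infinitely many fractional powers. It therefore cannot arise from (\ref{model}), whatever the normalization.

One might hope that such a scaling function proves collective behaviour. To test this, we allow the independent units to be arbitrary clusters. Cluster $c$ has $N_c$ states. During the waiting time its probability vector obeys a master equation $\dot p=pL$ with constant rates and any initial condition. If it is in state $i$ at the end of the waiting time, its mean signal a time $t$ later is some function $h_i(t)\in[0,\Delta_c]$. Thus
\begin{equation}
\label{clusters}
\sigma(t;t_w)=\sum_c\sum_{i=1}^{N_c}p^c_i(t_w)\,h^c_i(t),
\end{equation}
where the sum over $c$ may be an integral. This form covers responses of either sign, as well as two-time correlations of bounded observables. We measure the signal in units of its full range, $\sum_c\Delta_c=1$, and define the mean number of states $\langle N\rangle=\sum_c\Delta_cN_c$. We also introduce the signal averaged over an exponentially distributed waiting time,
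\[
\bar\sigma(t;\tau)=\int_0^\infty e^{-u}\,\sigma(t;u\tau)\,du .
\]

{\em For any waiting times $0<\tau_0<\dots<\tau_K$ and any observation times $t_1,\dots,t_K$,
\begin{equation}
\label{sumrule}
\sum_{k=1}^K\left|\bar\sigma(t_k;\tau_k)-\bar\sigma(t_k;\tau_{k-1})\right|\le\langle N\rangle-1 .
\end{equation}
If the rates $L$ obey detailed balance, the same holds for $\sigma$ itself. In both cases the bound is sharp.} Note that each $t_k$ may be chosen where the two curves differ most. In spirit, (\ref{sumrule}) resembles the dimension witnesses of Ref.~\cite{Gallego10}, but it exploits the dynamics of the master equation.

By the triangle inequality it suffices to treat one cluster, with $N$ states and $\Delta=1$. Suppose that a family of probability vectors can be written as
\begin{equation}
\label{cascade}
p(\tau)=\sum_{j=0}^{N-1}w_j(\tau)\,v_j ,
\end{equation}
where the $v_j$ are fixed probability vectors, the $w_j\ge0$ sum to one, and each tail $W_j=\sum_{l\ge j}w_l$ is nondecreasing in $\tau$. Then $p=v_0+\sum_{j\ge1}W_j(v_j-v_{j-1})$. Since $|(v_j-v_{j-1})\cdot h(t)|\le1$ for every $t$, we get
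\[
\left|[p(\tau_k)-p(\tau_{k-1})]\cdot h(t_k)\right|\le\sum_{j=1}^{N-1}\left[W_j(\tau_k)-W_j(\tau_{k-1})\right].
\]
The sum over $k$ telescopes and is at most $N-1$. It remains to establish (\ref{cascade}) in the two cases.

For arbitrary rates, the averaged probability vector is $p(0)(1-\tau L)^{-1}$. Call a set of transitions a forest if it has no cycle and at most one transition leaves each state. Its weight is the product of its rates. Following the transitions from any state leads to a unique final state, its root. The matrix-forest theorem~\cite{Chebotarev02} states that
\[
(1-\tau L)^{-1}=\sum_{j=0}^{N-1}Q_j\tau^j\Big/\sum_{j=0}^{N-1}z_j\tau^j .
\]
Here $z_j$ is the total weight of the forests with $j$ transitions ($z_0=1$), and $(Q_j)_{ii'}$ is the weight of those among them in which $i'$ is the root of $i$. The matrices $Q_j/z_j$ are stochastic. We take $v_j=p(0)Q_j/z_j$ (any probability vector if $z_j=0$) and $w_j\propto z_j\tau^j$. For $j\ge1$,
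\[
\frac{W_j}{1-W_j}=\frac{\sum_{l\ge j}z_l\tau^{l-j}}{\sum_{l<j}z_l\tau^{l-j}}
\]
has a nondecreasing numerator and a decreasing denominator. Hence (\ref{cascade}) holds for the averaged vector.

With detailed balance we use a construction known from the study of hitting times~\cite{Fill09}. We may assume that all states are connected, since otherwise each component can be treated separately. Let $\gamma_1\ge\dots\ge\gamma_{N-1}>\gamma_N=0$ be the eigenvalues of $-L$. Micchelli and Willoughby~\cite{MW79} proved that if a symmetric matrix $B$ has nonnegative entries and eigenvalues $b_1\le\dots\le b_N$, then every product $(B-b_1)\cdots(B-b_j)$ has nonnegative entries. A positive diagonal similarity transformation and a shift by a multiple of the identity turn $L$ into such a matrix. Therefore
\[
v_j=p(0)\prod_{l=1}^j(1+L/\gamma_l),\qquad 0\le j\le N-1,
\]
are nonnegative, and they are normalized because the rows of $L$ sum to zero. They satisfy $v_jL=\gamma_{j+1}(v_{j+1}-v_j)$ for $j<N-1$, and $v_{N-1}L=0$ by the Cayley--Hamilton theorem. So (\ref{cascade}) solves the master equation if $\dot w_j=\gamma_jw_{j-1}-\gamma_{j+1}w_j$, with no gain term for $j=0$ and all initial weight at $j=0$. This is a pure birth process, for which $w_j\ge0$ and $\dot W_j=\gamma_jw_{j-1}\ge0$, as required.

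To see that the bound is sharp, take levels $0,\dots,N-1$, with signal $0$ in level $0$ and $1$ otherwise. Let the cluster step from $j-1$ to $j$ at rate $b^{-2j}$ during the waiting time, and step back at the same rate afterwards. Choose $\tau_k=b^{2k+1}$ and $t_k=b^{2k-1}$. As $b\to\infty$, the cluster is in level $k$ at waiting times of order $\tau_k$, and its return to level $0$ takes a time of order $b^{2k}$ for $k\geq1$. Each of the $N-1$ terms in (\ref{sumrule}) then tends to $1$, for $\sigma$ as well as for $\bar\sigma$. Arbitrarily small reverse rates restore detailed balance.

The sum rule needs only a few data points. For $\alpha=1/2$, Eq.~(\ref{trap}) gives $\Pi(x)=(2/\pi)\arctan x^{-1/2}$, so that $\Pi(1/3)-\Pi(3)=1/3$. Take five waiting times $\tau_k=9^k\tau_0$, and $t_k=\tau_k/3$. If $\sigma$ agrees with $\Pi$ to within $0.04$ at these points, the sum is at least $4(1/3-0.08)>1$. Two-state rates always obey detailed balance, or are limits of rates that do. Such data therefore exclude every ensemble of two-level systems, with any rates and signs.

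We can now find how large the clusters have to be. Let $F:[0,\infty)\to[0,1]$ be continuous and nonincreasing, with $q=F(0)-F(\infty)>0$. Fix an accuracy $0<\epsilon<q/2$; for larger $\epsilon$ a constant signal would do. Let $N_*$ be the infimum of $\langle N\rangle$ over all ensembles (\ref{clusters}) with
\begin{equation}
\label{fit}
|\sigma(t;t_w)-F(t/t_w)|\le\epsilon
\end{equation}
for all $t>0$ and $T_1\le t_w\le T_2$. {\em There are constants $c_\pm>0$, depending only on $F$ and $\epsilon$, such that for all $T_2\ge2T_1$,
\begin{equation}
\label{size}
c_-\log(T_2/T_1)\le N_*\le c_+\log(T_2/T_1).
\end{equation}
The upper bound is achieved by clusters in which light only adds transitions.}

For the lower bound, put $\xi=(q-2\epsilon)/6$ and $\bar F(x)=\int_0^\infty e^{-u}F(x/u)\,du$. For $T_1/\xi\le\tau\le\xi T_2$, the waiting time $u\tau$ falls outside $[T_1,T_2]$ with probability at most $\xi+e^{-1/\xi}\le2\xi$. Hence $|\bar\sigma(t;\tau)-\bar F(t/\tau)|\le\epsilon+2\xi$. Since $\bar F$ has the same limits at $0$ and $\infty$ as $F$, we can fix $x>0$ and $R>1$ with $\bar F(x)-\bar F(Rx)\ge q-\xi$. Choose $\tau_k=R^kT_1/\xi\le\xi T_2$ and $t_k=x\tau_k$. Each term of (\ref{sumrule}) is then at least $q-2\epsilon-5\xi=\xi$, so that
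\[
\langle N\rangle\ge1+\xi\left\lfloor\frac{\log(\xi^2T_2/T_1)}{\log R}\right\rfloor .
\]
Together with $\langle N\rangle\ge1$ this gives the left inequality in (\ref{size}).

For the upper bound we may assume $F(0)=1$ and $F(\infty)=0$. The general case follows by giving this ensemble the weight $q$ and adding one-state clusters with a constant signal. We use a ladder of geometrically growing time scales, as in hierarchical models of glasses~\cite{hierarchy}. Level $j=0,\dots,n$ is assigned the position
\[
\theta_j=T_1\left[(1+\eta)^j-1\right],
\]
with a small $\eta>0$, and $n$ is the first index with $\theta_n\ge2T_2$. The spacings are $d_j=\theta_j-\theta_{j-1}=\eta(T_1+\theta_{j-1})$. Each cluster carries a quenched number $y>0$, drawn with ${\rm Prob}(y>x)=F(x)$. It starts in level $0$, where its signal is $0$. In all other levels its signal is $1$. At all times it steps from $j$ to $j-1$ at rate $1/(yd_j)$. Light adds steps from $j$ to $j+1$, at rate $1/d_1$ for $j=0$ and $(1+1/y)/d_{j+1}$ for $0<j<n$.

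Fix $y$ and $t_w\in[T_1,T_2]$, and first extend the ladder to infinity. The rates are bounded, so the position $\theta(\tau)$ under illumination has finite moments. Its drift equals $1$ in every level, so $\theta(\tau)-\tau$ is a martingale of mean zero. In level $j$ it gains variance at a rate of at most $(1+2/y)\,d_{j+1}=(1+2/y)\,\eta\,(T_1+\theta_j)$. Averaging and integrating, we find
\[
{\rm Var}\,\theta(t_w)\le\left(1+\frac2y\right)\eta\left(T_1t_w+\frac{t_w^2}{2}\right)
\le\left(\frac32+\frac3y\right)\eta\,t_w^2 .
\]
Let $0<\zeta<1/2$. By Doob's maximal inequality, $|\theta(\tau)-\tau|<\zeta t_w$ for all $\tau\le t_w$, except with probability at most $(3/2+3/y)\eta/\zeta^2$. Outside this exceptional event $\theta$ stays below $2t_w\le\theta_n$, so the finite and the infinite ladder behave identically.

In the dark, the descent from a position $\theta=\theta_k<2t_w$ takes a time $yZ$, where $Z$ is a sum of independent exponential variables with means $d_1,\dots,d_k$. Thus $Z$ has mean $\theta$ and variance $\sum_{j\le k}d_j^2\le\eta(T_1+\theta)\theta\le6\eta t_w^2$. We apply Chebyshev's inequality and average over $y$. It follows that $|Z-t_w|<2\zeta t_w$, except with probability at most
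\[
P=\left\langle\min\left\{1,\ (8+3/y)\,\eta/\zeta^2\right\}\right\rangle_y .
\]
Since $\sigma(t;t_w)={\rm Prob}(yZ>t)$, we obtain
\[
F\!\left(\frac{x}{1-2\zeta}\right)-P\le\sigma(xt_w;t_w)\le F\!\left(\frac{x}{1+2\zeta}\right)+P .
\]
The function $F$ is uniformly continuous in $\log x$, so for small $\zeta$ both values of $F$ differ from $F(x)$ by at most $\epsilon/2$, for all $x$. By dominated convergence we can then choose $\eta$ such that $P\le\epsilon/2$. Neither choice depends on $T_1$ or $T_2$. Hence (\ref{fit}) holds with $N=1+\lceil\log(1+2T_2/T_1)/\log(1+\eta)\rceil$, which proves (\ref{size}).

These results fix what full aging can reveal about interactions. A scaling function outside the family (\ref{class}) excludes the two-level model (\ref{model}). If the full range of the signal is known, as it is for a correlation function, the sum rule also gives a lower bound on the number of states per independent unit. But at fixed accuracy no bounded scaling function of the above kind, including that of the trap model, forces more than of order $\log(T_2/T_1)$ states. This corresponds to only $\log_2\log(T_2/T_1)+O(1)$ coupled binary variables. M\"uller's warning that full aging need not imply a collective glass thus extends from the single function (\ref{phi}) to all of them.

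The ladder is an existence proof and is not proposed as a microscopic model of $YH_{3-\delta}$. We have not optimized the constants $c_\pm$, and we leave open whether (\ref{sumrule}) holds for the unaveraged signal without detailed balance. Our analysis concerns a single excitation step. Protocols with several steps~\cite{Grenet10}, or the noise measurements suggested in Ref.~\cite{Muller05}, may give stronger evidence for collective behaviour.

\end{document}
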